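\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title{Spectral Growth and\\ Counting Non-contractible Periodic Orbits.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a closed oriented hyperbolic surface and $X$ any closed manifold. Consider a compactly supported Hamiltonian diffeomorphism of $T^*(\Sigma\times X)$ whose iterates have linearly growing spectral norm. We prove that every non-trivial free homotopy class of $\Sigma$ contains a periodic orbit, of period at most a constant times the length of the class. In particular, the number of periodic orbits grows exponentially.

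The Hamiltonian may depend on time. No convexity, no nondegeneracy and no condition along the zero section is assumed. The corresponding statement with a 3-manifold in place of $\Sigma$ is false.
\end{abstract}

\tableofcontents

\section{Overview.}

Lee's invariant $I_F$ \cite{L1} extracts information from a Floer complex whose homology vanishes. One of its purposes is to find non-contractible periodic orbits \cite{L2}: for a compactly supported Hamiltonian the Floer homology of a non-trivial homotopy class is zero, so it cannot detect them.

This article takes up that existence problem. We show that on $T^*(\Sigma\times X)$ a single number, computed from the \emph{contractible} orbits, forces orbits in all homotopy classes of $\Sigma$ at once. We do not use $I_F$ itself. As in the definition of torsion, however, the information comes from a null-homotopy in an acyclic complex.

\subsection{A Brief Summary.}

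Let $\Sigma$ be a closed connected oriented surface of curvature $-1$. Let $X$ be a closed connected manifold, possibly a point, and put $Q=\Sigma\times X$. Let
\[
H:\R/\Z\times T^*Q\to\R
\]
be smooth and compactly supported, with flow $\varphi^\sigma$ given by $\dot q=\partial_pH$, $\dot p=-\partial_qH$. Write $\varphi=\varphi^1$. After rescaling the fibers and $H$, we may and do assume that
\begin{equation}\label{supp}
\operatorname{supp}H\subset\{|p_\Sigma|<1\},
\end{equation}
where $p=(p_\Sigma,p_X)$.

A \emph{$k$-periodic orbit} is a solution $z:\R/k\Z\to T^*Q$. Its \emph{action} is $\int_z(H\,d\sigma-p\,dq)$, and its \emph{mean action} is the action divided by $k$. Let $\gamma$ be a non-trivial free homotopy class of $\Sigma$, and $\ell(\gamma)$ the length of its closed geodesic. An orbit is \emph{in class $\gamma$} if its projection to $\Sigma$ represents $\gamma$ and its projection to $X$ is contractible.

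For $k\in\Z$, let $c_k\geq0$ be the spectral invariant of $\varphi^k$ associated with the unit. It is defined by sheaves in \S\ref{sec:spectral}. (For the comparison of this setting with filtered Floer theory see \cite{GV,KSZ}. We shall not need it.) The spectral norm of $\varphi^k$ is $c_k+c_{-k}$. Put
\[
\zeta_\pm=\lim_{k\to+\infty}\frac{c_{\pm k}}k,\qquad \zeta=\max(\zeta_+,\zeta_-).
\]
Thus $\zeta>0$ exactly when the spectral norm grows linearly.

\begin{theorem}\label{main}
Suppose that $\zeta>0$. Then there are positive integers $J$ and $k_0$ such that:
\begin{description}
\item[(1) {\sc (Existence)}] For every $k\geq k_0$ and every non-trivial class $\gamma$ with
\[
\ell(\gamma)\leq \zeta k/13,
\]
there is a $k$-periodic or a $Jk$-periodic orbit in class $\gamma$.
\item[(2) {\sc (Growth)}] The number $N(n)$ of geometrically distinct non-contractible periodic orbits of period at most $n$ satisfies
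\[
\liminf_{n\to\infty}\frac{\log N(n)}n\geq\frac{\zeta}{13J}.
\]
\end{description}
\end{theorem}

Orbits have bounded speed, so the linear relation between length and period has the optimal order. The hypothesis can be checked without computing any spectral invariant.

\begin{corollary}\label{criteria}
One has $\zeta>0$, and hence the conclusions of Theorem \ref{main}, in each of the following cases.
\begin{description}
\item[(a)] There is a smooth function $f$ on the universal cover $\tilde Q$ such that the lift of $H$ satisfies $\inf_{\sigma,x}H_\sigma(x,df(x))>0$.
\item[(b)] $\varphi\neq\operatorname{id}$, and the nonzero mean actions of the contractible periodic orbits are bounded away from zero.
\end{description}
\end{corollary}

For example, (a) applies when $H>0$ on $\{|p_\Sigma|=R,\ p_X=0\}$ for some $R$: take $f$ to be $R$ times a Busemann function. Such an $H$ may vanish near the zero section.

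\begin{corollary}\label{reeb}
Let $Y\subset T^*Q$ be a closed connected hypersurface of contact type, none of whose closed Reeb orbits is contractible in $T^*Q$. Then there is a constant $C$ such that every non-trivial class $\gamma$ contains a closed Reeb orbit of period at most $C\ell(\gamma)$.
\end{corollary}

\subsection{Earlier Work.}

Gatien--Lalonde \cite{GL} and Lee \cite{L2} find non-contractible orbits for Hamiltonians that separate two Lagrangians; see also Xue \cite{Xue}. The result closest to ours is due to Biran--Polterovich--Salamon \cite{BPS} and, for a general closed base, to Weber \cite{W}. If $H$ is compactly supported in the open unit disk bundle and is at least $\ell(\gamma)$ \emph{on the zero section}, there is a 1-periodic orbit in class $\gamma$. This is the situation $f=0$ of Corollary \ref{criteria} (a), and there their conclusion is sharper than ours. Salom\~ao--Weber \cite{SW} deduce almost existence on levels enclosing the zero section.

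The proofs in \cite{BPS,W} squeeze $H$ between two radial Hamiltonians. Under our hypothesis no such lower model is available. The difference is real: Weber's theorem holds in every dimension, whereas \S\ref{sec:three} shows that Theorem \ref{main} (1) fails for 3-manifolds.

On $T^*T^n$, Viterbo \cite{V} obtains periodic orbits from asymptotic spectral invariants by symplectic homogenization, which uses the self-coverings of the torus. Polterovich \cite{P} obtains invariant measures in general symplectic manifolds, and shows by an example that closed orbits need not exist. Results such as \cite{GG} assume one non-contractible orbit and produce more.

For closed oriented hyperbolic surfaces, the ECH capacities of the disk cotangent bundle are infinite \cite{B}, and finiteness of its Hofer--Zehnder capacity is open \cite{BS}. We do not settle that question. Nor do we prescribe the exact period in Theorem \ref{main}, and we have not optimized the constant $13$.

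Our framework is that of Tamarkin \cite{T}, Guillermou--Kashiwara--Schapira \cite{GKS}, Guillermou--Schapira \cite{GS} and Asano--Ike \cite{AI}. The kernel of section 3 is an explicit microlocal projector in the sense of \cite{Ch,KSZ}; compare the thickenings of the diagonal in \cite{PS}. Guillermou--Vichery \cite{GVi} use the Lipschitz behavior of sheaves with bounded microsupport to bound spectral invariants. The use of a loop and its inverse to obtain such a bound goes back to Irie \cite{I}, who needs a circle action on the whole base. We have such an action only along one geodesic, and the new step is the splitting described next.

\subsection{The Four Steps of the Proof.}

Fix $\gamma$, and suppose that it contains no orbit of period $k$ or $Jk$.
\medskip

\noindent{\sc Step 1.} {\it Transport.} A sheaf with bounded microsupport can be transported along a geodesic, at a cost in action equal to the length. Transport around $\gamma$ is an operator $\theta$, invertible at a cost of $2\ell(\gamma)$.
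\medskip

\noindent{\sc Step 2.} {\it Splitting.} Let $e$ be an almost optimal representative of the unit for $\varphi^{Jk}$. The closed geodesic cuts the annular cover of $\Sigma$ into two halves. The absence of orbits gives a decomposition $\theta e=u_++u_-$, where $u_\pm$ extends over one half and is small far out in that half.
\medskip

\noindent{\sc Step 3.} {\it Nilpotence.} The operators $u_\pm$ commute with $\theta e$. As there are only two of them, they commute with each other. Hence a power of $\theta e$ is small, and so is a power of $e$.
\medskip

\noindent{\sc Step 4.} {\it Comparison.} This improves the spectral invariant of a higher iterate by an amount linear in $k$, which contradicts the definition of $\zeta$.

\section{Basics of Sheaf Quantization.}

\subsection{Notions and Conventions.}

Let $\F=\Z/2\Z$. A \emph{sheaf} is an object of the bounded derived category of sheaves of $\F$-vector spaces, and $\F_Z$ is the constant sheaf on a locally closed set $Z$, extended by zero. The microsupport is denoted by $\ms$. We use freely its standard estimates for proper direct images and for non-characteristic inverse images and tensor products \cite[\S5.4]{KS}.

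On $Y\times\R_t$, let $*$ be convolution in $t$ and let $T_c$ be translation by $c$. All sheaves on such a product will satisfy $F*\F_{[0,\infty)}\cong F$, apart from a few auxiliary ones that are written out explicitly. For $c\geq0$, the restriction $\F_{[0,\infty)}\to\F_{[c,\infty)}$ induces a natural morphism
\[
\tau_c:F\to T_cF .
\]
Put $C_b=\F_{[0,b)}$ for $b>0$. There is a natural triangle
\begin{equation}\label{Cb}
F*C_b\longrightarrow F\xrightarrow{\ \tau_b\ }T_bF\xrightarrow{+1},
\qquad\text{and}\quad \tau_b=0\ \text{ on }F*C_b .
\end{equation}

A sheaf is \emph{torsion} if some $\tau_c$ vanishes on it. A morphism is an \emph{almost isomorphism} if its cone is torsion. Torsion sheaves are closed under extensions, so almost isomorphisms have the two-out-of-three property. By (\ref{Cb}), each $\tau_c$ is one.

We write $t^*,\sigma^*$ for the covariables of $t,\sigma$. The following facts are known. In the first two, $F$ is a sheaf on $Y\times\R_t\times I_\sigma$, where $I\supset[0,1]$ is an open interval, and $F_\sigma$ is its restriction to a value of $\sigma$.
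\begin{description}
\item[(S1)] If $\sigma^*=0$ on $\ms(F)$, then $F_0\cong F_1$ \cite[Proposition 5.4.5]{KS}.
\item[(S2)] If $-Ct^*\leq\sigma^*\leq0$ on $\ms(F)$ for some $C>0$, there is an almost isomorphism $F_0\to F_1$. Indeed, the direct image of $F$ over $[0,1]$ maps isomorphically to $F_0$ by the microlocal Morse lemma. Its map to $F_1$ has torsion cone, by the lemma underlying Tamarkin's Hamiltonian invariance theorem \cite{T,GS}; see also \cite{AI}.
\item[(S3)] (Tamarkin's separation theorem \cite{T,GS}.) For a sheaf $F$ on $Q\times\R$, call the set of $(x,\xi/t^*)$ with $(x,t;\xi,t^*)\in\ms(F)$ and $t^*>0$ its \emph{reduced microsupport}. If the reduced microsupports of $F$ and $G$ lie in disjoint compact sets, then $\Hom(F,G)=0$.
\end{description}

\subsection{Kernels and Modules.}

We have $\tilde Q=\HH^2\times\tilde X$, with points $x=(x_\Sigma,x_X)$. Let $d$ be the distance on $\HH^2$. To keep track of homotopy classes we work on the fundamental groupoid
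\[
\cG=(\tilde Q\times\tilde Q)/\pi_1Q,
\]
with unit section $\Delta\cong Q$.

A \emph{kernel} is a sheaf on $\cG\times\R$. The product $KL$ of two kernels is the direct image with proper supports of $K(x,y,t_1)\otimes L(y,z,t_2)$ under
\[
(x,y,z,t_1,t_2)\mapsto(x,z,t_1+t_2).
\]
This is a monoidal structure with unit $\one=\F_{\Delta\times[0,\infty)}$. The monoidal product of morphisms is written $f\odot g$, and we abbreviate $f\odot\operatorname{id}_K$ and $\operatorname{id}_K\odot f$ to $fK$ and $Kf$.

The same formula lets kernels act on sheaves on $Q\times\R$ and on $\tilde Q\times\R$. They also act, through the first variable, on sheaves on $Q\times Q\times\R$, which we call \emph{modules}. All these products preserve almost isomorphisms.

Let $\pi:\cG\to Q\times Q$ be the covering map. The functor $\pi_!$ sends kernels to modules, and $\pi_!(KL)=K\,\pi_!L$. It is faithful, since $L$ is naturally a direct summand of $\pi^{-1}\pi_!L$.

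\subsubsection{The kernel of a Hamiltonian isotopy.}
By \cite{GKS}, in the form given in \cite{GS}, a compactly supported Hamiltonian isotopy has a family of invertible kernels $\cU=(\cU_\sigma)$ with $\cU_0=\one$. The inverse family belongs to the inverse isotopy. A nonzero covector in $\ms(\cU)$ is of one of two kinds:
\begin{itemize}
\item $t^*>0$. Its components at $x$ and $y$ are $t^*p$ and $-t^*p'$, where the lifted flow carries $(y,p')$ to $(x,p)$ in time $\sigma$. Moreover, $t$ is the action of this trajectory, and
\begin{equation}\label{sigma}
\sigma^*=-t^*H_\sigma(x,p).
\end{equation}
\item $t^*=\sigma^*=0$, and the covector is conormal to $\Delta$.
\end{itemize}

The cited theorem is stated on $Q\times Q$, and it passes to $\cG$ as follows. If an isotopy stays $C^0$-close to the identity, its kernel is supported near the diagonal, because away from the diagonal it is locally constant and vanishes at $\sigma=0$. The kernel and its inverse therefore lift to $\cG$. A general isotopy is a product of such isotopies, and we multiply the lifts.

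In a product with one of these kernels, the tensor product is non-characteristic and the direct image is proper on the support. Here we use that all our supports are bounded below in $t$. So the microsupport of the product lies in the composite of the two relations, with the values of $t$ and $\sigma^*$ added. We call this the \emph{composition estimate}. It yields the description of $\ms(\cU)$ above.

Put $U=\cU_1$. The composition estimate gives the corresponding description of $\ms(U^k)$ by trajectories of time $k$. There is also a constant $v>0$ such that
\begin{equation}\label{speed}
\operatorname{supp}U^k\subset\{d(x_\Sigma,y_\Sigma)\leq v|k|,\ t\geq-v|k|\}\qquad(k\in\Z).
\end{equation}

\subsubsection{Spectral invariants.}\label{sec:spectral}
Define
\[
c_k=\inf\{c\in\R\mid\text{there is an almost isomorphism }U^k\to T_c\one\}.
\]
For $C\geq\max|H|$, apply (S2) to the families $T_{C\sigma}\cU_\sigma^{\mp1}$. This gives $c_{\pm1}\leq C$. Multiplying almost isomorphisms gives $c_{k+l}\leq c_k+c_l$. Finally $c_k\geq0$, by Lemma \ref{lower} below, whose proof is independent of sections 3--5. Hence the limits $\zeta_\pm$ exist, and
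\begin{equation}\label{fekete}
c_{\pm k}\geq k\zeta_\pm\qquad(k\geq1).
\end{equation}

We shall also need one formal fact.

\begin{lemma}\label{central}
Let $W$ be an invertible kernel and $f:W\to\one$ a morphism. Put $V=W^2$ and $e=f\odot f:V\to\one$. Then $Ve=eV$ as morphisms $V^2\to V$.
\end{lemma}

\begin{proof}
Left and right multiplication by $W$ are equivalences. So the rule $Wg=\kappa(g)W$ defines a bijection $\kappa$ of $\Hom(W^i,\one)$ for each $i$, and $\kappa(g\odot h)=\kappa(g)\odot\kappa(h)$. The interchange law gives
\[
f\odot f=f\circ(Wf)=\kappa(f)\odot f,\qquad f\odot f=f\circ(fW)=f\odot\kappa^{-1}(f).
\]
Applying $\kappa$ to the second identity and then using the first, we get $\kappa(e)=\kappa(f)\odot f=e$. Thus $We=eW$, and so $Ve=eV$.
\end{proof}

\section{Transport along Geodesics.}

This section carries out Step 1.

\subsection{The Distance Kernel.}

Let $P$ be the constant sheaf on the closed set
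\[
\{t\geq d(x_\Sigma,y_\Sigma),\ x_X=y_X\}\subset\cG\times\R .
\]
Restriction to $\Delta$ gives a triangle
\begin{equation}\label{OP}
O\longrightarrow P\xrightarrow{\ \varepsilon\ }\one\xrightarrow{+1},
\end{equation}
where $O$ is the constant sheaf on the part of that set with $x_\Sigma\neq y_\Sigma$.

\begin{lemma}\label{outer}
For all $k\in\Z$ and $c\in\R$:
\begin{description}
\item[(a)] $OP=0$;
\item[(b)] $U^kO\cong O\cong OU^k$;
\item[(c)] composition with $U^k\varepsilon$ is a bijection $\Hom(U^k,T_c\one)\to\Hom(U^kP,T_c\one)$.
\end{description}
\end{lemma}

\begin{proof}
(a) The factor $X$ plays no role here. The stalk of $PP$ at $(x,z,t)$ is the cohomology of the compact convex set
\[
\{(y,t_1)\in\HH^2\times\R\mid d(x,y)\leq t_1\leq t-d(y,z)\}.
\]
The morphism $\varepsilon P$ is restriction to the convex subset $\{y=x\}$. Both sets are nonempty exactly when $t\geq d(x,z)$, so $\varepsilon P$ is an isomorphism.

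(b) We claim that on $\ms(O)\cap\{t^*>0\}$, the $\Sigma$-components of the covector at $x$ and at $y$ both have norm at least $t^*$. Where $x_\Sigma\neq y_\Sigma$ this holds because $d$ has unit gradient in each variable.

Near $x_\Sigma=y_\Sigma$, write $y_\Sigma=\exp_{x_\Sigma}w$, using a local orthonormal frame. In the variables $(w,t)$, the morphism $\varepsilon$ is restriction from the cone $\{t\geq|w|\}$ to its axis. By the microlocal cut-off lemma \cite[Proposition 5.2.3]{KS}, it is a microlocal isomorphism on $\{|w^*|<t^*\}$. At $w=0$, the two $\Sigma$-components are $-w^*$ and $w^*$. This proves the claim.

By (\ref{supp}), $H$ vanishes near these covectors. The composition estimate and (\ref{sigma}) then give $\sigma^*=0$ on the microsupports of $\cU O$ and $O\,\cU$. By (S1), $UO\cong O\cong OU$, and the statement for all $k$ follows.

(c) The kernel $U^kO\cong O$ restricts to zero on $\Delta\times\R$. Hence $\Hom(U^kO,T_c\one[i])=0$ for all $i$. Now use (\ref{OP}).
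\end{proof}

\subsection{Lipschitz Modules.}

Call a module $\cM$ \emph{Lipschitz} if $O\cM=0$. In this case we identify $P\cM$ with $\cM$ by $\varepsilon$. By Lemma \ref{outer} (a) and (b), the modules $\pi_!(U^kP)$ are Lipschitz. So are their translates and their convolutions with $C_b$.

For a continuous map $\alpha$ from a compact space $S$ to $\HH^2$, let $\cM_\alpha$ be the pull-back of $\cM$ to $S\times X\times Q\times\R$. In particular, each point $x\in\HH^2$ has a \emph{fiber} $\cM_x$, which depends only on the image of $x$ in $\Sigma$.

Suppose that $\alpha,\beta:S\to\HH^2$ satisfy $d(\alpha(s),\beta(s))\leq L$ for all $s$. The triangle inequality gives a restriction morphism
\begin{equation}\label{restrict}
\F_{\{t\geq d(\alpha(s),y)\}}\longrightarrow\F_{\{t\geq L+d(\beta(s),y)\}}
\end{equation}
on $S\times\HH^2\times\R$. Applied to a Lipschitz module $\cM=P\cM$, it defines the \emph{transport}
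\[
\theta_{\alpha\beta}:\cM_\alpha\to T_L\cM_\beta .
\]
Transport is natural in $\cM$. Composing two restriction morphisms shows that
\begin{equation}\label{back}
\theta_{\beta\alpha}\circ\theta_{\alpha\beta}=\tau_{2L}.
\end{equation}
Here and below we omit translations from the notation for morphisms. For two points $x,y$ we always take $L=d(x,y)$.

Transport is also natural for morphisms that are only defined along the way.

\begin{lemma}\label{local}
Let $I\subset\HH^2$ be the geodesic segment from $x$ to $y$, and let $\cM,\cM'$ be Lipschitz modules. Every morphism $u:\cM_I\to\cM'_I$ satisfies
\[
\theta_{xy}\circ u_x=u_y\circ\theta_{xy}.
\]
\end{lemma}

\begin{proof}
Let $R(\cM)$ be the direct image of $\cM_I$ under the map that forgets $z\in I$ and replaces $t$ by $t+d(x,z)$. Restriction to the two end points gives morphisms
\[
\cM_x\longleftarrow R(\cM)\longrightarrow T_{d(x,y)}\cM_y ,
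\]
which are functorial in $\cM_I$. It suffices to show that the left arrow is an isomorphism, and that the resulting morphism is $\theta_{xy}$.

Since $\cM=P\cM$, base change reduces this to the same statement for the kernel $P$. The stalk of $R(P)$ at $(w,t)\in\HH^2\times\R$ is the cohomology of
\[
\{z\in I\mid d(x,z)+d(z,w)\leq t\}.
\]
The function $d(x,z)+d(z,w)$ is nondecreasing as $z$ moves from $x$ to $y$. So this set is empty or is a closed interval containing $x$. Hence the left arrow is an isomorphism, and the right arrow becomes (\ref{restrict}).
\end{proof}

\section{Splitting the Monodromy I: the Construction.}

This section and the next prove Proposition \ref{key}. The present one contains Step 2.

\subsection{Statement of the Key Estimate.}

Using a handle decomposition, cover $\Sigma$ by three compact sets $S_1,S_2,S_3$, each a disjoint union of disks. Fix lifts $\alpha_m:S_m\to\HH^2$ and a compact fundamental domain. Let $D$ be the diameter of the union of this domain and the three lifts. It depends only on these choices.

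Given $\gamma$, put $\ell=\ell(\gamma)$. Choose a deck transformation $g$ of $\HH^2$ such that paths from $gx$ to $x$ represent $\gamma$. We may arrange that the axis of $g$ contains a point $x_0$ of the fundamental domain. Let $g$ act trivially on $\tilde X$, and set
\[
Q'=(\HH^2/\langle g\rangle)\times X .
\]
Since $\Sigma$ is oriented, the signed distance $\rho$ from the axis is a function on $Q'$. So is the displacement $d_\gamma(x)=d(x_\Sigma,gx_\Sigma)$. They are related by
\begin{equation}\label{sinh}
\sinh(d_\gamma/2)=\cosh\rho\,\sinh(\ell/2).
\end{equation}

\begin{proposition}\label{key}
Let $k\geq1$ and $a>c_k$. Let $J\geq2$ be even, and put $j=J-1$. Let $r>0$ be such that
\begin{equation}\label{radius}
d_\gamma\geq\max(vk,\ell+a)+1\qquad\text{where }|\rho|\geq r .
\end{equation}
If there is no $k$-periodic orbit and no $Jk$-periodic orbit in class $\gamma$, then
\begin{equation}\label{estimate}
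c_{6jJk}\ \leq\ 6jJa-ja+6D+6r+12j\ell .
\end{equation}
\end{proposition}

Subadditivity alone gives the bound $6jJa$. The gain is $ja$, and it matters that $r$ does not depend on $J$.

For the proof, put
\[
V_1=T_{-a}U^k,\qquad b=ja,
\]
and fix an almost isomorphism $e_1:V_1\to\one$.

\subsection{Restricting to the Class $\gamma$.}

Define $\iota:Q'\to\cG$ by $x\mapsto(\tilde x,g\tilde x)$, where $\tilde x$ is any lift of $x$. For $i\in\{0,1,J\}$, put
\[
\cL_i=\iota^{-1}(V_1^iP),
\]
a sheaf on $Q'\times\R$. Thus $\cL_0=\F_{\{t\geq d_\gamma\}}$. The morphisms $e_1^{\odot j}V_1P$ and $e_1P$ induce
\begin{equation}\label{chain}
\cL_J\to\cL_1\to\cL_0 .
\end{equation}
For a sheaf $E$ on $Q'$, write
\[
B_i(E,c)=\Hom(\cL_i,\ E\boxtimes\F_{[c,\infty)}).
\]
These groups are functorial in $E$ and in $c$, and (\ref{chain}) gives maps $B_0\to B_1\to B_J$.

We use the following subsets of $Q'$:
\[
Q_\pm=\{\pm\rho\geq0\},\qquad S=\{\rho=0\},\qquad A=\{|\rho|<r\},\qquad Z=\{|\rho|\geq r\}.
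\]
The next lemma is the only place where the absence of orbits is used.

\begin{lemma}\label{divide}
For every integer $m$:
\begin{description}
\item[(a)] If $i\in\{1,J\}$ and $\ell-ia\leq c\leq c'$, then
\[
\tau_{c'-c}:B_i(\F_{Q'}[m],c)\to B_i(\F_{Q'}[m],c')
\]
is bijective.
\item[(b)] If $c\leq\ell$, then $B_1(\F_A[m],c)\to B_1(\F_{Q'}[m],c)$ is bijective.
\end{description}
\end{lemma}

\begin{proof}
The image of $\iota$ misses $\Delta$, so $\iota^{-1}O=\cL_0$. By (\ref{OP}) and Lemma \ref{outer} (b), there is a triangle
\begin{equation}\label{Ltriangle}
\F_{\{t\geq d_\gamma-ia\}}\longrightarrow\cL_i\longrightarrow T_{-ia}\,\iota^{-1}U^{ik}\xrightarrow{+1}.
\end{equation}

(a) Let $\pr:Q'\times\R\to\R$ be the projection. Away from $\Delta$, every nonzero covector of $\ms(U^{ik})$ has $t^*>0$. So the restriction $\iota^{-1}U^{ik}$ is non-characteristic. A nonzero covector in its microsupport with vanishing $Q'$-component would give a trajectory from $g(\tilde x,p)$ to $(\tilde x,p)$ in time $ik$. This is an $ik$-periodic orbit in class $\gamma$, and there is none.

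By (\ref{speed}) and (\ref{sinh}), $\pr$ is proper on the support of $\iota^{-1}U^{ik}$. Hence $R\pr_!\iota^{-1}U^{ik}$ is locally constant on $\R$. It vanishes for $t\ll0$, so it is zero.

The set $\{d_\gamma\leq t\}$ is empty for $t<\ell$, and is a compact deformation retract of $Q'$ for $t\geq\ell$. So (\ref{Ltriangle}) gives
\[
R\pr_!\cL_i\cong R\Gamma(Q';\F)\otimes\F_{[\ell-ia,\infty)} .
\]
By Verdier duality,
\[
B_i(\F_{Q'}[m],c)=\Hom\big(R\pr_!\cL_i,\ \F_{[c,\infty)}[m-\dim Q]\big).
\]
Finally, $R\Hom(\F_{[s,\infty)},\F_{[c,\infty)})=\F$ for $c\geq s$, generated by the restriction morphism. This proves (a).

(b) We must show that $B_1(\F_Z[m],c)=0$ for all $m$. By (\ref{speed}), (\ref{radius}) and (\ref{Ltriangle}), the restriction of $\cL_1$ to $Z\times\R$ is $\F_{\{t\geq d_\gamma-a\}}$, and it is supported in $\{t\geq\ell+1\}$.

This sheaf has no nonzero morphisms to shifts of $\F_{Z\times(-\infty,c)}$, because the supports are disjoint. It has none to shifts of $\F_{Z\times\R}$ either, by Verdier duality along $\R$, because a closed half-line has no compactly supported cohomology. Hence it has none to shifts of $\F_{Z\times[c,\infty)}$.
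\end{proof}

\subsection{The Two Summands.}

Let $s_0\in B_0(\F_S,\ell)$ be the restriction morphism
\[
\F_{\{t\geq d_\gamma\}}\to\F_{S\times[\ell,\infty)},
\]
and let $s_1,s_J$ be its images in $B_1,B_J$. Put
\[
\bar B(E,c)=\Hom(\cL_J*C_b,\ E\boxtimes\F_{[c,c+b)}).
\]
Convolution with $C_b$ gives maps $B_J(E,c)\to\bar B(E,c)$. We write $\bar s$ for the image of $s_J$. By (\ref{Cb}), $\tau_b$ acts on $\bar B$ as zero.

\begin{lemma}\label{split}
There are $u_\pm\in\bar B(\F_{Q_\pm},\ell)$ and $w\in\bar B(\F_Z,\ell-a)$ such that
\[
u_++u_-=\bar s\ \text{ on }S,\qquad u_\pm=\tau_aw\ \text{ on }Z\cap Q_\pm .
\]
\end{lemma}

\begin{proof}
Since $\F$ has characteristic two, the natural maps form an exact sequence
\begin{equation}\label{MV}
0\to\F_A\to\F_{Q_+}\oplus\F_{Q_-}\to\F_S\oplus\F_Z\to0 .
\end{equation}
Let $\delta:\F_S\to\F_A[1]$ and $\partial:\F_Z\to\F_A[1]$ be the components of its connecting morphism. The sequence
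\[
0\to\F_A\to\F_{Q'}\to\F_Z\to0
\]
maps to (\ref{MV}), so $\partial$ is also its connecting morphism.

First we use the period $k$. By Lemma \ref{divide} (b), together with (a) for $i=1$,
\[
\delta s_1=\tau_a\eta\qquad\text{for some }\eta\in B_1(\F_A[1],\ell-a).
\]
Let $\bar\eta$ be the image of $\eta$ in $\bar B(\F_A[1],\ell-a)$.

Next we use the period $Jk$. Since $\ell-a-b=\ell-Ja$, Lemma \ref{divide} (a) for $i=J$ shows that the image of $\eta$ in $B_J(\F_{Q'}[1],\ell-a)$ is divisible by $\tau_b$. Its image in $\bar B(\F_{Q'}[1],\ell-a)$ is therefore zero. Hence $\bar\eta=\partial w$ for some $w\in\bar B(\F_Z,\ell-a)$.

Now
\[
\delta\bar s+\partial(\tau_aw)=\tau_a\bar\eta+\tau_a\bar\eta=0.
\]
By the long exact sequence of (\ref{MV}), the pair $(\bar s,\tau_aw)$ is the image of a pair $(u_+,u_-)$.
\end{proof}

\section{Splitting the Monodromy II: Nilpotence.}

We now carry out Steps 3 and 4.

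\subsection{From Classes to Operators.}

Put $V=V_1^J$ and $e=e_1^{\odot J}:V\to\one$. Since $J$ is even, Lemma \ref{central} gives $Ve=eV$. For $i\geq0$, define Lipschitz modules
\[
\cN_i=\pi_!(V^iP),\qquad\cM_i=\cN_i*C_b .
\]
The morphisms $\cN_{i+1}\to\cN_i$ and $\cM_{i+1}\to\cM_i$ induced by $eV^iP$ will also be denoted by $e$. Applying $V$ to one of them gives the next one, because $Ve=eV$.

Let $q:Q'\to Q$ be the covering map. For a kernel $K$ and a module $\cN$, restricting the variable of integration in $K\cN$ to the point $y=g\tilde x$ gives a morphism
\begin{equation}\label{coaction}
q^{-1}(K\cN)\longrightarrow(\iota^{-1}K)*q^{-1}\cN ,
\end{equation}
natural in both $K$ and $\cN$.

Take $K=VP$ and $\cN=\cN_i$, so that $\iota^{-1}K=\cL_J$ and $K\cN=\cN_{i+1}$. Let $Y\subset Q'$ be closed and $u\in\bar B(\F_Y,c)$. Convolve (\ref{coaction}) with $C_b$, and compose with $u*q^{-1}\cN_i$. We obtain operators
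\[
u:q^{-1}\cM_{i+1}\to T_c\,q^{-1}\cM_i\qquad\text{defined over }Y,
\]
one for each $i\geq0$. The construction is additive in $u$, and compatible with restriction and with the morphisms $\tau$. Naturality in $\cN$, applied to $e:\cN_{i+1}\to\cN_i$, gives
\begin{equation}\label{ue}
u\circ e=e\circ u .
\end{equation}
From now on, identities between such operators are meant for all indices $i$, and powers denote composites with consecutive indices.

The fibers of a module at $x_0$ and at $gx_0$ are the same. So transport along the axis is an operator
\[
\theta=\theta_{x_0,gx_0}:(\cM_i)_{x_0}\to T_\ell(\cM_i)_{x_0},
\]
the \emph{monodromy} around $\gamma$. It commutes with $e$.

By naturality of (\ref{coaction}) in $K$, the operator of $\bar s$ at $x_0$ is $e$ followed by the operator induced by the restriction
\[
\F_{\{t\geq d(x_0,y)\}}\to\F_{\{y=gx_0,\ t\geq\ell\}} .
\]
This restriction is the morphism (\ref{restrict}) followed by $\varepsilon$, so it induces $\theta$. Lemma \ref{split} therefore gives
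\begin{equation}\label{sum}
u_++u_-=\theta\circ e\qquad\text{on the fibers at }x_0 .
\end{equation}

\subsection{Vanishing of a Power of $e$.}

\begin{lemma}\label{point}
On the fibers at $x_0$, we have $\tau_{2r+4j\ell}\circ e^{2j}=0$.
\end{lemma}

\begin{proof}
The segment from $x_0$ to $gx_0$ lies over $Q_+$. By Lemma \ref{local}, $u_+$ commutes with $\theta$ at $x_0$. By (\ref{ue}) it commutes with $e$. Hence, by (\ref{sum}), it commutes with $u_-$.

Let $x_\pm$ be the points with $\rho=\pm r$ on the perpendicular to the axis at $x_0$. There $u_\pm=\tau_aw$. Since $ja=b$ and $\tau_b$ vanishes on each $\cM_i$,
\[
u_\pm^{\,j}=\tau_b\circ w^j=0\qquad\text{on the fibers at }x_\pm .
\]
The segment from $x_0$ to $x_\pm$ lies over $Q_\pm$. Lemma \ref{local} and (\ref{back}) give
\[
\tau_{2r}\circ(u_\pm^{\,j})_{x_0}
=\theta_{x_\pm x_0}\circ(u_\pm^{\,j})_{x_\pm}\circ\theta_{x_0x_\pm}=0 .
\]

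Every term in the binomial expansion of $(u_++u_-)^{2j}$ contains $u_+^{\,j}$ or $u_-^{\,j}$. Thus
\[
\tau_{2r}\circ\theta^{2j}\circ e^{2j}=0 .
\]
Compose $2j$ times with $\theta_{gx_0,x_0}$. By (\ref{back}), this replaces $\theta^{2j}$ by $\tau_{4j\ell}$.
\end{proof}

\begin{lemma}\label{global}
Put $\beta=6D+6r+12j\ell$. Then $\tau_\beta\circ e^{6j}:\cM_{6j}\to T_\beta\cM_0$ is zero.
\end{lemma}

\begin{proof}
Transport from $\alpha_m$ to the constant map $x_0$ and back, with $L=D$. By naturality, (\ref{back}) and Lemma \ref{point}, the operator
\[
h=\tau_{2D+2r+4j\ell}\circ e^{2j}
\]
restricts to zero over each of the closed sets $S_1,S_2,S_3\subset\Sigma$.

Let $\Omega_m$ be the complement of $S_m$. A morphism that restricts to zero over $S_m$ factors through the tensor product of its target with $\F_{\Omega_m}$. Apply this successively to
\[
h,\qquad h\otimes\F_{\Omega_1},\qquad h\otimes\F_{\Omega_1\cap\Omega_2},
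\]
with $m=1,2,3$. It follows that $h^3$ factors through a tensor product with $\F_{\Omega_1\cap\Omega_2\cap\Omega_3}=0$.
\end{proof}

\subsubsection{Concluding the proof of Proposition \ref{key}.}
Consider the almost isomorphism
\[
E=\tau_\beta\circ e^{\odot6j}:V^{6j}\to T_\beta\one .
\]
Since $\pi_!$ is faithful, Lemma \ref{global} says that $(EP)*C_b=0$. By the naturality of (\ref{Cb}), $EP$ vanishes on $V^{6j}P*C_b$, and so it factors through $\tau_b$. The same is then true of
\[
\varepsilon\circ(EP)=E\circ(V^{6j}\varepsilon).
\]
By Lemma \ref{outer} (c), $E=E'\circ\tau_b$ for some $E':T_bV^{6j}\to T_\beta\one$. By the two-out-of-three property, $E'$ is an almost isomorphism. As $V^{6j}=T_{-6jJa}U^{6jJk}$, we conclude that
\[
c_{6jJk}\leq6jJa+\beta-b,
\]
which is (\ref{estimate}).\qed

\subsection{Proof of Theorem \ref{main}.}

Sections 3--5 apply equally to $U^{-1}$, whose trajectories are those of $U$ run backwards. This exchanges $\gamma$ with its inverse, which has the same length. So we may assume that $\zeta=\zeta_+>0$.

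(1) For $k\geq1$ take $a=c_k+1$. Then
\[
k\zeta\leq a\leq kc_1+1,\qquad a-k\zeta=o(k).
\]
By (\ref{sinh}), $d_\gamma\geq2|\rho|-C_0$, where $C_0$ depends only on the systole of $\Sigma$. Hence there is a constant $C_1$, independent of $k$, $\gamma$ and $J$, such that $r=C_1k$ satisfies (\ref{radius}) whenever $\ell\leq\zeta k/13$.

Choose an even $J$ such that $6C_1/(J-1)\leq\zeta/52$. Then choose $k_0$ such that
\[
6J(a-k\zeta)+6D\leq k\zeta/52\qquad\text{for all }k\geq k_0 .
\]
Suppose that $k\geq k_0$, that $\ell(\gamma)\leq\zeta k/13$, and that there is no orbit in class $\gamma$ of period $k$ or $Jk$. By (\ref{fekete}), the left side of (\ref{estimate}) is at least $6jJk\zeta$. Dividing by $j$, we get
\[
k\zeta\leq a\leq6J(a-k\zeta)+\frac{6D}j+\frac{6C_1k}j+12\ell
\leq\Big(\frac1{52}+\frac1{52}+\frac{12}{13}\Big)k\zeta<k\zeta .
\]
This is a contradiction.

(2) Orbits in distinct primitive classes of $\Sigma$ are geometrically distinct. By Huber's theorem \cite{Hu}, the number of primitive classes of length at most $L$ is asymptotic to $e^L/L$. Apply (1) with $k=\lfloor n/J\rfloor$.\qed

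\section{Criteria for Spectral Growth.}

It remains to prove the corollaries, and to show that the restriction to surfaces is needed.

\subsection{Graphs in the Universal Cover.}

\begin{lemma}\label{lower}
Let $f$ be a smooth function on $\tilde Q$. Suppose that, at all times, the lift of $H$ equals a constant $\mu$ near the graph of $df$. Then $c_k\geq k\mu$ for all $k\in\Z$. In particular, $c_k\geq0$ for every $H$.
\end{lemma}

\begin{proof}
Let $F=\F_{\{t+f\geq0\}}$ on $\tilde Q\times\R$. Its reduced microsupport is the graph of $df$. By the composition estimate, $\sigma^*=-\mu t^*$ on $\ms(\cU F)$. Applying (S1) to the family $T_{-\mu\sigma}\cU_\sigma F$ gives $UF\cong T_\mu F$.

An almost isomorphism $U^k\to T_c\one$ therefore induces an almost isomorphism $T_{k\mu}F\to T_cF$. It is nonzero, because $F$ is not torsion. But $\Hom(T_{k\mu}F,T_cF)=0$ for $c<k\mu$.

For the last assertion, take $f$ to be twice a Busemann function on $\HH^2$. By (\ref{supp}), the hypothesis then holds with $\mu=0$.
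\end{proof}

\begin{proof}[Proof of Corollary \ref{criteria} (a)]
Let $m=\inf H_\sigma(x,df(x))$, and choose $0<\mu<m$. Choose a smooth function $\chi$ with $\chi(s)\leq s$, $\chi(0)=0$, and $\chi(s)=\mu$ for $s\geq(\mu+m)/2$. Let $\cU'$ and $c'_k$ be the kernels and spectral invariants of $H'=\chi\circ H$. Lemma \ref{lower} gives $c'_k\geq k\mu$.

On the microsupport of the family $(\cU'_\sigma)^{-1}\cU_\sigma$ we have $\sigma^*=-t^*(H-H')$, and $H-H'$ is bounded and nonnegative. By (S2) there is an almost isomorphism $U'\to U$. Hence $c_k\geq c'_k\geq k\mu$ for $k\geq1$.
\end{proof}

\subsection{Gaps in the Mean Action Spectrum.}

The next lemma records two familiar properties of spectral invariants, with proofs for our definition.

\begin{lemma}\label{spectral}
Let $k\geq1$.
\begin{description}
\item[(a)] The numbers $c_k$ and $-c_{-k}$ are actions of contractible $k$-periodic orbits.
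\item[(b)] If $\varphi^k\neq\operatorname{id}$, then $c_k+c_{-k}>0$.
\end{description}
\end{lemma}

\begin{proof}
(a) We treat $c_k$; the other case is the same with time reversed. The set $\mathcal A$ of actions of contractible $k$-periodic orbits is compact. It contains $0$, because of the constant orbits outside the support.

Let $G$ be the direct image to $\R$ of $U^k|_{\Delta\times\R}$. By the estimate for inverse images \cite[Corollary 6.4.4]{KS}, a nonzero covector $(t,t^*)\in\ms(G)$ has $t^*>0$. It arises from a sequence of trajectories from $(y_n,p_n')$ to $(x_n,p_n)$, with actions tending to $t$, such that $(x_n,y_n)$ tends to a point of $\Delta$ and $p_n-p'_n\to0$. If $p_n$ has a bounded subsequence, a limit is a contractible orbit of action $t$. Otherwise the trajectories are eventually constant with action $0$, and $t=0$. So $G$ is locally constant off $\mathcal A$.

By Verdier duality,
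\[
\Hom(U^k,T_c\one)=\Hom(G,\F_{[c,\infty)}[-\dim Q]).
\]
If $[c,c']$ misses $\mathcal A$, then $R\Hom(G,\F_{[c,c')})=0$, so $\tau_{c'-c}$ is a bijection between these groups. By the two-out-of-three property, an almost isomorphism at level $c'$ then comes from one at level $c$. Hence the infimum $c_k$ lies in $\mathcal A$.

(b) Choose a ball in $T^*Q$ whose closure is displaced by $\varphi^k$. Let $f$ be a function on $Q$ whose differential passes through its center, and let $h\geq0$ be a nonzero bump function supported near the base point of the center. If the support of $h$ and its $C^1$-norm are small enough, the sheaf
\[
F=\F_{\{-h\leq t+f<h\}}
\]
has reduced microsupport in the ball. Moreover $\tau_{2\epsilon}\neq0$ on $F$ for small $\epsilon>0$.

Suppose that $c_k=c_{-k}=0$. Then there are almost isomorphisms $U^{\pm k}\to T_\epsilon\one$, and they give
\[
\one\to T_\epsilon U^k\to T_{2\epsilon}\one .
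\]
The composite is an almost isomorphism, hence nonzero. Since $\Hom(\one,T_{2\epsilon}\one)=\F$, it equals $\tau_{2\epsilon}$. So $\tau_{2\epsilon}$ on $F$ factors through $T_\epsilon U^kF$. By (S3) it is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criteria} (b)]
Suppose that all nonzero mean actions of contractible orbits have absolute value at least $\mu>0$. Since $\varphi\neq\operatorname{id}$, we have $\varphi^k\neq\operatorname{id}$ for infinitely many $k\geq1$. For these $k$, Lemma \ref{spectral} gives $\max(c_k,c_{-k})\geq k\mu$. Hence $\zeta\geq\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reeb}]
Since $\dim Q\geq2$, the group $H_{2\dim Q-1}(T^*Q;\F)$ vanishes, so $Y$ bounds a compact domain. After rescaling, this domain lies in $\{|p_\Sigma|<1\}$. The Liouville field gives a collar of $Y$, all of whose levels have the same characteristic flow as $Y$.

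Let $H$ be $1$ on the bounded side of the collar and $0$ on the unbounded side. On the collar, let it be a monotone function of the collar coordinate, with no critical values other than $0$ and $1$. The contractible periodic orbits of $H$ are constant, and have mean action $0$ or $1$. Also $\varphi\neq\operatorname{id}$, since the flow is slow but nonzero near the edges of the collar. So Corollary \ref{criteria} (b) applies.

A non-constant $n$-periodic orbit of $H$ corresponds to a closed Reeb orbit of period at most $C'n$, where $C'$ depends only on $H$. The direction of traversal is the same for all these orbits. Apply Theorem \ref{main} (1) to $\gamma$ or to its inverse, according to that direction, with
\[
k=\max\big(k_0,\lceil13\ell(\gamma)/\zeta\rceil\big).
\]
Since $\ell(\gamma)$ is bounded below by the systole, the period is at most $C\ell(\gamma)$.
\end{proof}

\subsection{Failure in Dimension Three.}\label{sec:three}

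Let $Q$ now be any closed manifold with a connected double cover $\hat Q$. Suppose that $\hat Q$ carries a nowhere vanishing closed 1-form $\eta$ which changes sign under the deck involution. One example is the oriented flat 3-manifold
\[
T^3/\big((x,y,z)\sim(-x,-y,z+\tfrac12)\big),\qquad\eta=dx .
\]
Others are the hyperbolic 3-manifolds obtained by gluing two twisted interval bundles.

The graph of $\eta$ projects to an embedded copy of $\hat Q$ in $T^*Q$. Let $H$ equal $1$ near this copy and be supported in a tubular neighborhood of it. The definition of $c_k$ and the first assertion of Lemma \ref{lower} make sense for any closed base. Taking $f$ to be a primitive of $\eta$ on $\tilde Q$, we get $\zeta_+\geq1$. Yet every non-constant orbit stays in the tubular neighborhood. So no class outside the index two subgroup $\pi_1\hat Q$ contains a periodic orbit.

This agrees with the proof. The identity (\ref{sum}) has two summands because a closed geodesic has two sides in an oriented surface, and that is the only reason why the summands commute.

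\end{document}
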